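# A short proof that the classical conductors are motivic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rülling and Saito attached a motivic conductor to every presheaf with transfers. They proved that it recovers the conductors of Rosenlicht–Serre, Kato–Russell and Kato–Matsuda, and the irregularity of rank one connections. We prove this directly from the definition of a modulus, using Rosenlicht's theorem and the residue theorem on curves. The identity $f^p-1=(f-1)^p$ reduces the hard direction for Witt vectors and characters to one residue computation for the additive group.

## 1. The theorem

### The motivic filtration

Let $k$ be a perfect field. Let $\mathcal F$ be a presheaf with transfers on smooth separated $k$-schemes, extended by colimits to fields and henselian local rings.

Let $Y$ be a proper $k$-scheme and $E$ an effective Cartier divisor with smooth complement $U$. For smooth $S$, a prime finite correspondence $Z$ from $\mathbf A^1_S$ to $U$ is *admissible* if $\infty\ge E$ on the normalization of its closure in $\mathbf P^1_S\times Y$. A section $a\in\mathcal F(U)$ *has modulus* $(Y,E)$ if $Z_0^*a=Z_1^*a$ for all such $S$ and $Z$. Here $Z_0,Z_1$ are the fibres at $0,1$ [KSY2].

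Let $L$ be the fraction field of the henselization $\mathcal O_L$ of a smooth variety at a point $\xi$ of codimension one. Write $v$ for its valuation and $\kappa$ for its residue field, and fix a uniformizer $t$. A *model* of $L$ is a connected affine Nisnevich neighbourhood $X$ of $\xi$ on which the closure $D$ of $\xi$ is the divisor of $t$. Put $U=X\setminus D$.

Let $M_0\mathcal F(L)$ be the image of $\mathcal F(\mathcal O_L)$. For $r\ge1$, let $M_r\mathcal F(L)$ consist of the elements represented on some model by a section with modulus $(Y,E'+\Sigma)$, where $E',\Sigma$ are effective Cartier divisors with
$$Y\setminus\Sigma=X,\qquad E'|_X=rD.$$
This is the group $\widetilde{\mathcal F}(\mathcal O_L,\mathfrak m_L^{-r})$ of [RS]. The *motivic conductor* of $a$ is the least $r$ with $a\in M_r\mathcal F(L)$.

By construction, $M_r\mathcal F(L)$ is a filtered colimit of groups over models and compactifications [KMSY]. So a model may always be refined, and the following hold for $r\ge1$.

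* **(F1)** $M_r\mathcal F(L)$ is a subgroup, functorial in $\mathcal F$.
* **(F2)** If $\mathcal F\subset\mathcal F'$, then $M_r\mathcal F(L)=\mathcal F(L)\cap M_r\mathcal F'(L)$.
* **(F3)** If $\mathcal F$ is $\mathbf A^1$-invariant, then $M_r\mathcal F(L)=\mathcal F(L)$.

### The classical filtrations

From now on $r\ge1$.

**Algebraic groups.** Let $G$ be a smooth commutative algebraic $k$-group, and suppose $\operatorname{trdeg}_kL=1$. Represent $a\in G(L)$ on a model $X$, and choose $y\in X(\bar k)$ above $\xi$. Then $a\in\operatorname{fil}_rG(L)$ means that the Rosenlicht–Serre symbol $(a,u)_y$, recalled in §2, vanishes whenever $v_y(u-1)\ge r$. This is independent of the choices, by Galois conjugation and the norm formula for symbols [Se, III, §1].

**Witt vectors.** Let $\operatorname{char}k=p>0$. Write $F$, $V$ and $[\,\cdot\,]$ for Frobenius, Verschiebung and the Teichmüller lift. With $n'=\min(n,\operatorname{ord}_pr)$, the filtrations of [Ka, Ma, KR] are
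$$\begin{aligned}
\operatorname{fil}^{\log}_mW_n(L)&=\{(a_0,\dots,a_{n-1}):p^{n-1-i}v(a_i)\ge-m\text{ for all }i\},\\
\operatorname{fil}_rW_n(L)&=\operatorname{fil}^{\log}_{r-1}W_n(L)+V^{n-n'}\operatorname{fil}^{\log}_rW_{n'}(L),\\
\operatorname{fil}^F_rW_n(L)&=\textstyle\sum_{h\ge0}F^h\operatorname{fil}_rW_n(L).
\end{aligned}$$
For real $\rho>0$ put
$$B_\rho=\{b\in L:\ -v(b)<\rho,\ \text{ or }\ -v(b)=\rho\in p\mathbf Z\}.$$
We have $(a_i)_i=\sum V^i[a_i]$. If $p^jm=r$, then $j<\operatorname{ord}_pr$ is equivalent to $p\mid m$. Hence
$$\operatorname{fil}_rW_n(L)\text{ is generated by the }V^{n-1-j}[b],\qquad 0\le j<n,\quad b\in B_{r/p^j}.\tag{1}$$

**Characters.** Again let $\operatorname{char}k=p>0$, and put $H^1=H^1_{\text{ét}}(-,\mathbf Q/\mathbf Z)$. Let $\delta_n:W_n\to H^1$ be the Artin–Schreier–Witt map, so that $\delta_nF=\delta_n$ and $\delta_{n+1}V=\delta_n$. The Kato–Matsuda filtration is
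$$\operatorname{fil}_rH^1(L)=H^1(L)\{p'\}\oplus\bigcup_n\delta_n(\operatorname{fil}_rW_n(L)),$$
where $\{p'\}$ denotes the prime-to-$p$ part. In characteristic zero, $\operatorname{fil}_rH^1(L)=H^1(L)$.

**Connections.** Let $\operatorname{char}k=0$. Differentials are taken over $k$ unless indicated. Let $\mathrm{Conn}^1\supset\mathrm{Conn}^1_{\rm int}$ be the presheaves of rank one connections and of integrable ones. The map
$$\nabla:\Omega^1\to\mathrm{Conn}^1,\qquad\omega\mapsto(\mathcal O,d+\omega),$$
is surjective on any field $K$, with kernel $\operatorname{dlog}K^\times$. The irregularity $\operatorname{irr}(a)$ is the least $m\ge0$ with $a\in\nabla(t^{-m}\Omega^1_{\mathcal O_L}(\log))$.

**Theorem** (Rülling–Saito [RS, Theorem 1]). *For every $r\ge1$:*

* **(a)** $M_rG(L)=\operatorname{fil}_rG(L)$ *if* $\operatorname{trdeg}_kL=1$.
* **(b)** $M_rW_n(L)=\operatorname{fil}^F_rW_n(L)$ *for all $L$ and $n$.*
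* **(c)** $M_rH^1(L)=\operatorname{fil}_rH^1(L)$ *for all $L$.*
* **(d)** $M_r\mathcal F(L)=\{a:\operatorname{irr}(a)+1\le r\}$ *for all $L$, where $\mathcal F$ is $\mathrm{Conn}^1$ or $\mathrm{Conn}^1_{\rm int}$.*

Each classical conductor is defined to be $0$ on $M_0$. Elsewhere it is the least $r\ge1$ for which the element lies in the right-hand side. So the theorem identifies these conductors with the motivic one.

Section 7 extends (a) to all $L$ in characteristic zero, which covers every $L$ with perfect residue field. It also proves the "level" assertions that accompany the theorem in [RS].

### Earlier proofs, and what is new

The proof in [RS, §§4–8] develops an axiomatic theory of conductors and of local symbols on henselian fields, using Saito's purity theory [Sa]. For (b) and (c) it also uses traces and residues on the de Rham–Witt complex and an injectivity theorem of [KR]. It ends with a four-case computation involving two coefficient fields, and a second one for characters [RS, Propositions 7.19 and 8.7].

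Rülling and Saito later described the motivic filtration by dilatations [RS3]. With the comparison of the Abbes–Saito and Matsuda filtrations [Ya], this gives another approach to (c), resting on higher local symbols and purity. Logarithmic variants are treated in [Ko, KMS]. I know of no earlier elementary proof of the theorem.

The contribution here is the proof. It uses none of the machinery above and no result of [RS]. There are two simplifications.

1. To construct a modulus for a Witt vector, we reduce to a fact about symmetric polynomials (Lemma 2). No compatibility of filtrations with traces is needed.
2. To bound a pole from a modulus, we use
$$(p^ja)(\operatorname{div}f)=a(\operatorname{div}f^{p^j}).$$
This reduces both (b) and (c) to one lemma in length one (Lemma 5). No residue of a longer Witt vector is computed, and $p=2$ needs no separate treatment.

Several ingredients are borrowed. Lemma 1 is the usual curve description of a modulus [KSY1, KSY2]. Lemma 2 reflects the classical relation between Witt vectors and generalized Jacobians of $\mathbf P^1$; see [Se, KM]. The test functions $1-xs^l$ and the final calculation for connections come from [RS]. Highly tangent curves were used to detect conductors in [Ba]. The effect of $p$-th powers on moduli is familiar from torsion results such as [BCKS].

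We take as given the standard transfers that are needed to state the theorem [MVW, Lecture 6; KSY1]. They are respected by homomorphisms of algebraic groups, by the connecting maps $\delta_n$, and by $\nabla$. We also use that the part of $H^1$ of order prime to the characteristic is $\mathbf A^1$-invariant. By (F3), this already proves (c) in characteristic zero.

## 2. Curves

A *test curve* for $(Y,E)$ is a smooth projective geometrically connected curve $C$ over a field $K\supset k$, with a $k$-morphism $\varphi:C\to Y$ whose image meets $U$. Its *boundary* is $\varphi^{-1}(E)$. Write $v_y(E)$ for the multiplicity of $\varphi^*E$ at $y$.

For $f\in K(C)^\times$, write $f\equiv1\bmod E$ if $v_y(f-1)\ge v_y(E)$ at every boundary point. If $f$ is a unit along the boundary, then $\varphi_*\operatorname{div}f$ is a zero-cycle on $U_K$, that is, a correspondence from $\operatorname{Spec}K$ to $U$. Let $a(\operatorname{div}f)\in\mathcal F(K)$ be the pullback of $a\in\mathcal F(U)$ along it.

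**Lemma 1.**

1. *If $a$ has modulus $(Y,E)$, then $a(\operatorname{div}f)=0$ for every test curve and every $f\equiv1\bmod E$.*
2. *The converse holds for $\mathcal F=G$, using only $K=\bar k$. It holds for $\mathcal F=\Omega^1$ in characteristic zero, using only algebraically closed $K$.*

*Proof.* For nonconstant $f$ put $g=f/(f-1)$, so that $f=g/(g-1)$. Then $\operatorname{div}f=g^*0-g^*1$, and $f\equiv1\bmod E$ means $g^*\infty\ge\varphi^*E$.

(1) We may assume that $f$ is nonconstant and $K/k$ is finitely generated. The pushforward of $g^{-1}(\mathbf A^1)$ under $(g,\varphi)$ is a multiple $Z$ of an admissible correspondence over $K$, and $Z_0-Z_1=\varphi_*\operatorname{div}f$. Finiteness and the inequality of divisors spread out to a smooth $S$ with function field $K$. Now apply the definition of a modulus.

(2) Let $Z$ be admissible over $S$. A section of $G$ on $S$ is detected by $\bar k$-points. In characteristic zero, a section of $\Omega^1$ is detected by geometric generic points. Pull $Z$ back along such a point $\operatorname{Spec}K\to S$. Let $C$ be the smooth projective model of a component, with its maps $g:C\to\mathbf P^1_K$ and $\varphi:C\to Y$.

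Admissibility says that, locally on the closure of $Z$, the equation of $\infty$ divided by that of $E$ is integral over the structure sheaf. The integral equation pulls back to $C$, so $g^*\infty\ge\varphi^*E$. Each component therefore contributes a multiple of $a(\operatorname{div}f)=0$ to $Z_0^*a-Z_1^*a$. ∎

Now let $C$ be a smooth projective connected curve over an algebraically closed field $K$. We use three classical facts.

**Rosenlicht's theorem** [Se, III, Theorem 1 and §1]. For $a\in G(K(C))$ and $f\in K(C)^\times$ there are local symbols $(a,f)_y\in G(K)$. They are biadditive and commute with homomorphisms of algebraic groups. Moreover:

* $(a,f)_y=0$ if $f$ is sufficiently close to $1$ at $y$;
* $(a,f)_y=v_y(f)a(y)$ if $a$ is regular at $y$;
* $\sum_y(a,f)_y=0$.

Thus, if $a$ is regular outside a finite set $P$ and $f$ is a unit along $P$, then
$$a(\operatorname{div}f)=-\sum_{y\in P}(a,f)_y.\tag{2}$$
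For positive integers $(n_y)_{y\in P}$, weak approximation gives
$$\begin{gathered}a(\operatorname{div}f)=0\text{ for all }f\equiv1\bmod\textstyle\sum n_yy\\ \iff\ (a,u)_y=0\text{ whenever }y\in P\text{ and }v_y(u-1)\ge n_y.\end{gathered}\tag{3}$$

**The residue theorem.** Let $\mathcal A$ denote either $\mathbf G_a=\Omega^0$, or $\Omega^1$ in characteristic zero. For $\omega\in\mathcal A(K(C))$ there is a residue $\operatorname{Res}_y(\omega\wedge\operatorname{dlog}f)\in\mathcal A(K)$. For $\Omega^1$, it is the ordinary residue applied after the natural map
$$\Omega^2_{K(C)}\to\Omega^1_K\otimes_K\Omega^1_{K(C)/K}.$$
In both cases one expands in a uniformizer $s$ and takes the coefficient $\alpha$ of $\alpha\wedge ds/s$. The residue vanishes for $f$ close to $1$, and equals $v_y(f)\,y^*\omega$ if $\omega$ is regular at $y$. So, for $\omega$ regular outside $P$ and $f$ a unit along $P$, the ordinary residue theorem gives
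$$\omega(\operatorname{div}f)=-\sum_{y\in P}\operatorname{Res}_y(\omega\wedge\operatorname{dlog}f).\tag{4}$$
Since $\mathcal A(K)\to\mathcal A(\bar K)$ is injective, (4) also holds for test curves over any $K$ when the points of $P$ are rational.

**Norms.** Let $\pi:C\to C'$ be a finite map of smooth projective curves, with ramification indices $e_y$. Then $\pi_*\operatorname{div}f=\operatorname{div}Nf$. If $f(y)=1$ for all $y$ above $y'$, then
$$v_{y'}(Nf-1)\ge\min_{y\mapsto y'}v_y(f-1)/e_y.\tag{5}$$
Indeed, extend $v_{y'}$ to an algebraic closure of $K(C')$. Then $Nf$ is a product of conjugates of $f$, each congruent to $1$ to at least this order.

## 3. Proof of (a)

Suppose $a\in M_rG(L)$, with modulus $(Y,E)$. Apply Lemma 1(1) and (3) to the normalization of the component of $Y_{\bar k}$ through $y$. Since $v_y(E)=r$, we get $a\in\operatorname{fil}_rG(L)$.

Conversely, let $a\in\operatorname{fil}_rG(L)$ be defined on a model $X$. Let $Y$ be the smooth compactification of $X$. By Rosenlicht's theorem and (3), there is a divisor $E=rD+\Sigma$, with $\Sigma$ of support $Y\setminus X$, such that $a(\operatorname{div}f)=0$ for all $f\equiv1\bmod E$ on each component of $Y_{\bar k}$.

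Take a test curve over $\bar k$ and $f\equiv1\bmod E$ on it. If $\varphi$ is constant, then $\varphi_*\operatorname{div}f=0$. Otherwise $\varphi_*\operatorname{div}f=\operatorname{div}Nf$, and $Nf\equiv1\bmod E$ by (5). In both cases $a(\operatorname{div}f)=0$. By Lemma 1(2), $a$ has modulus $(Y,E)$. ∎

## 4. A bound on the pole gives a modulus

**Lemma 2.** *Let $C$ be a smooth projective connected curve over $\bar k$, and let $q=p^j$. For $g\in\bar k(C)$ consider $[g]\in W_{j+1}(\bar k(C))$. Then*
$$([g],u)_y=0\qquad\text{if }\ v_y(u-1)>\max(0,-q\,v_y(g)).$$

*Proof.* This is clear if $g$ is regular at $y$. Otherwise $g:C\to\mathbf P^1$ is finite, and $e_y=-v_y(g)$. Choose $f$ very close to $u$ at $y$ and very close to $1$ at the other poles of $g$. By (5), $v_\infty(Nf-1)>q$. Hence
$$Nf=\prod_{\nu=1}^d\frac{1-\alpha_\nu/T}{1-\beta_\nu/T},$$
where $T$ is the coordinate on $\mathbf P^1$, and the first $q$ elementary symmetric functions of the $\alpha_\nu$ and of the $\beta_\nu$ agree. By (2),
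$$-([g],u)_y=[g](\operatorname{div}f)=\sum_\nu[\alpha_\nu]-\sum_\nu[\beta_\nu].$$
The $i$-th Witt component of $\sum[\alpha_\nu]$ is a symmetric polynomial in the $\alpha_\nu$, homogeneous of degree $p^i\le q$. It is therefore a polynomial in the first $q$ elementary symmetric functions. So the two sums agree. ∎

**Proposition 3.** *In (b), (c) and (d), the right-hand side is contained in $M_r$.*

*Proof.* Given $c\in\mathcal O_L$, choose a model $X$ on which $c$ is regular. Embed $X$ as a closed subscheme of an affine space, with $t$ and $c$ among the coordinates. Let $Y$ be its projective closure, with $t=T_1/T_0$. Let $\Sigma$ and $\bar D$ be the Cartier divisors $T_0=0$ and $T_1=0$ on $Y$.

On a test curve we have $v_y(t)\le v_y(\bar D)$ and $-v_y(c)\le v_y(\Sigma)$. Thus for $m\ge0$,
$$-v_y(c/t^m)\le m\,v_y(\bar D)+v_y(\Sigma).\tag{6}$$

*Witt vectors.* By (1) and (F1), it suffices to show $[b]\in M_rW_{j+1}(L)$ for $b\in B_{r/q}$, where $q=p^j$. Write $b=c/t^m$ with $c\in\mathcal O_L$ and $m\ge0$, where either $qm<r$, or $qm=r$ and $p\mid m$. Put
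$$E=r\bar D+(q+1)\Sigma.$$
By Lemma 1(2) and (2), we must show that $([b],u)_y=0$ whenever $y$ is a boundary point of a test curve over $\bar k$ and $v_y(u-1)\ge v_y(E)$.

By (6), we have $-q\,v_y(b)<v_y(E)$ unless $v_y(\Sigma)=0$ and $qm=r$. Outside this case Lemma 2 applies.

In the remaining case, $c$ is regular at $y$, $p\mid m$, and $v_y(E)=qm\,v_y(t)$. Write $[c]-[c(y)]=\sum_{i=0}^jV^i[c_i]$. All the $c_i$ vanish at $y$. Multiplying by $[t^{-m}]$ gives
$$[b]=F\big[c(y)^{1/p}t^{-m/p}\big]+\sum_{i=0}^jV^i\big[c_it^{-mp^i}\big].$$
Lemma 2 applies to every Teichmüller vector on the right, because
$$q\,\tfrac mp\,v_y(t)<v_y(E),\qquad-p^{j-i}v_y(c_it^{-mp^i})<v_y(E).$$
Symbols commute with $F$ and $V$, so $([b],u)_y=0$.

*Characters.* Apply (F1) to $\delta_n$, and (F3) to the prime-to-$p$ part.

*Connections.* By (F1) and (F2), it suffices to show that $\omega=ct^{1-r}\operatorname{dlog}w$ lies in $M_r\Omega^1(L)$ for $c\in\mathcal O_L$ and $w\in L^\times$. Choose the model so that $w$ is a unit on $U$, and put $E=r\bar D+2\Sigma$.

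Let $y$ be a boundary point of a test curve over an algebraically closed field, with uniformizer $s$, and let $f\equiv1\bmod E$. By (6), $ct^{1-r}$ has pole order less than $v_y(E)$. The form $\operatorname{dlog}w$ is logarithmic, and $\operatorname{dlog}f\in s^{v_y(E)}\Omega^1(\log)$. Hence $\omega\wedge\operatorname{dlog}f$ lies in $s\,\Omega^2(\log)$ and has no residue. Conclude by (4) and Lemma 1(2). ∎

## 5. The residue test

Choose $z_1,\dots,z_d\in\mathcal O_L$ lifting a separating transcendence basis $\bar z_1,\dots,\bar z_d$ of $\kappa/k$. Then $\mathcal O_L$ is ind-étale over $k[t,z_1,\dots,z_d]$. Given $e\ge1$ and $\lambda_i\in\{0,1\}$, Hensel's lemma gives a unique local $k$-homomorphism
$$\iota:\mathcal O_L\to\bar\kappa[[s]],\qquad t\mapsto s^e,\quad z_i\mapsto\bar z_i+\lambda_is,$$
inducing the inclusion $\kappa\subset\bar\kappa$. It is injective, so it extends to $L$. We call $\iota$ an *arc of index $e$*. The *standard arc* has $e=1$ and all $\lambda_i=0$.

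Let $K=\bar\kappa(x)$, with $x$ an indeterminate. For $\omega\in\mathcal A(L)$ and $l\ge1$, put
$$R_l(\iota\omega)=\operatorname{Res}_{s=0}\big(\iota\omega\wedge\operatorname{dlog}(1-xs^l)\big)\in\mathcal A(K).$$

**Proposition 4.** *Let $\theta:\mathcal A\to\mathcal F$ be a morphism of presheaves with transfers. Let $q$ be a power of $p$ in characteristic $p$, and let $q=1$ in characteristic zero. Suppose that $a\in M_r\mathcal F(L)$ and $qa=\theta(\omega)$ with $\omega\in\mathcal A(L)$. Then*
$$\theta(R_l(\iota\omega))=0\quad\text{in }\mathcal F(K)$$
*for every arc $\iota$ of index $e$ and every integer $l\ge er/q$.*

*Proof.* Choose a model $X$ on which the $z_i$ are regular, $a$ and $\omega$ are defined on $U$, $qa=\theta(\omega)$, and $a$ has a modulus $(Y,E)$ with $E|_X=rD$.

The subfield of $\bar\kappa((s))$ generated by $\bar\kappa(s)$ and $\iota(k(X))$ is finite over $\bar\kappa(s)$. It is the function field of a smooth projective curve $C_0$ over $\bar\kappa$, and the $s$-adic valuation is a point $y\in C_0$ with uniformizer $s$. Since $Y$ is proper, $\iota$ defines a morphism $C_0\to Y$, and $v_y(E)=er$. Let $C=C_0\otimes_{\bar\kappa}K$. This is a test curve with rational boundary points.

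By weak approximation, choose $f\in K(C)^\times$ very close to $1-xs^l$ at $y$ and very close to $1$ at the other boundary points. Then (4) gives $\omega(\operatorname{div}f)=-R_l(\iota\omega)$.

Since $f^q-1=(f-1)^q$ and $ql\ge er$, we have $f^q\equiv1\bmod E$. By Lemma 1(1),
$$0=a(\operatorname{div}f^q)=(qa)(\operatorname{div}f)=\theta(\omega(\operatorname{div}f))=-\theta(R_l(\iota\omega)).\qquad∎$$

## 6. A modulus bounds the pole

### Length one

Let $\operatorname{char}k=p>0$. Call $b\in L$ *reduced* if either $b\in\mathcal O_L$, or the leading term of $b$ is not a $p$-th power. For a pole of order $m$, the latter means that $p\nmid m$ or that the residue class of $t^mb$ is not in $\kappa^p$.

If $b$ is not reduced, subtracting a suitable $c^p$, or $c^p-c$, lowers its pole order. Here $c$ has smaller pole order than $b$. Induction on the pole order gives two facts:

* Every element of $L$ is a finite sum $\sum_{h\ge0}b_h^{p^h}$ with all $b_h$ reduced.
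* Every class in $L/(F-1)L$ has a reduced representative.

**Lemma 5.** *Let $\rho>0$ and $b=\sum_hb_h^{p^h}$, with all $b_h$ reduced. Suppose some $b_h\notin B_\rho$. Then there are an arc $\iota$ of some index $e$ and an integer $l\ge e\rho$ such that*
$$R_l(\iota b)=\sum_h(\gamma_hx)^{p^h},\qquad\gamma_h\in\bar\kappa\text{ not all zero}.$$

*Proof.* For $w=\sum w_is^i\in\bar\kappa((s))$, expanding $\operatorname{dlog}(1-xs^l)$ gives
$$R_l(w)=-l\sum_{i\ge1}w_{-il}\,x^i.\tag{7}$$
If $p\nmid l$, this shows $R_l(w^p)=R_l(w)^p$. If $w$ has pole order less than $2l$, it shows $R_l(w)=-lw_{-l}x$.

So it suffices to find $\iota$ and $l\ge e\rho$, with $p\nmid l$, such that every $\iota b_h$ has pole order less than $2l$ and some $\iota b_h$ has a nonzero coefficient of $s^{-l}$.

Let $m$ be the largest pole order of the $b_h$, and let $\beta_h\in\kappa$ be the class of $t^mb_h$. By hypothesis $m\ge\rho$, and $m>\rho$ if $p\mid m$.

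If $p\nmid m$, take the standard arc and $l=m$.

If $p\mid m$, some $\beta_h$ is not a $p$-th power. Then $\partial\beta_h/\partial\bar z_i\ne0$ for some $i$. Since $m>\rho$, we can choose $e\ge2$ with
$$l:=em-1\ge e\rho.$$
Then $p\nmid l$ and $em<2l$. Take the arc of index $e$ with $\lambda_i=1$ and the other $\lambda$'s zero. Modulo $s^2$, it factors through $\kappa$ and sends $\beta$ to $\beta+s\,\partial\beta/\partial\bar z_i$. Thus for every $h$,
$$\iota b_h=\beta_hs^{-l-1}+\frac{\partial\beta_h}{\partial\bar z_i}s^{-l}+\cdots,$$
as required. ∎

### Proof of (b)

We use induction on $n$, starting from $W_0=0$. Let $a=(a_0,\dots,a_{n-1})\in M_rW_n(L)$ and $q=p^{n-1}$. Then $qa=\theta(a_0)$ for the homomorphism
$$\theta:\mathbf G_a\to W_n,\qquad b\mapsto(0,\dots,0,b^q),$$
which is injective on fields. By Proposition 4, $R_l(\iota a_0)=0$ whenever $l\ge er/q$.

Write $a_0=\sum b_h^{p^h}$ with the $b_h$ reduced. By Lemma 5, all $b_h$ lie in $B_{r/q}$. Hence $\sum F^h[b_h]$ lies in $\operatorname{fil}^F_rW_n(L)$, and so in $M_rW_n(L)$ by Proposition 3. It has the same zeroth component as $a$, so
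$$a-\sum_hF^h[b_h]=Va',\qquad a'\in W_{n-1}(L).$$
Since $V$ is injective, (F2) gives $a'\in M_rW_{n-1}(L)$. By induction $a'\in\operatorname{fil}^F_rW_{n-1}(L)$. By (1), $Va'$ lies in $\operatorname{fil}^F_rW_n(L)$, and therefore so does $a$. ∎

### Proof of (c)

The prime-to-$p$ part lies in both sides. So let $\chi\in M_rH^1(L)$ be killed by $p^n$. We use induction on $n$, the case $n=0$ being trivial. Put $q=p^{n-1}$ and write $q\chi=\delta_1(b)$ with $b$ reduced.

Suppose $b\notin B_{r/q}$. Lemma 5 and Proposition 4, with $\theta=\delta_1$, give $\delta_1(\gamma x)=0$ for some $\gamma\in\bar\kappa^\times$. Thus $\gamma x=g^p-g$ with $g\in\bar\kappa(x)$. This is impossible, since every pole of $g^p-g$ has order divisible by $p$.

Hence $b\in B_{r/q}$. So $\delta_n[b]$ lies in $\operatorname{fil}_rH^1(L)$, and in $M_rH^1(L)$ by Proposition 3. Moreover,
$$q\,\delta_n[b]=\delta_nV^{n-1}[b^q]=\delta_1(b)=q\chi.$$
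Apply the induction hypothesis to $\chi-\delta_n[b]$. ∎

### Proof of (d)

By (F2), it suffices to treat $\mathrm{Conn}^1$. Let $a\in M_r\mathrm{Conn}^1(L)$, and suppose $m=\operatorname{irr}(a)\ge r$. Write $a=\nabla\omega$ with
$$\omega=t^{-m}\Big(\sum_ic_i\,dz_i+c\,\frac{dt}t\Big),\qquad c_i,c\in\mathcal O_L.$$
By minimality of $m$, the form $\alpha=\sum\bar c_i\,d\bar z_i$ and the element $\bar c$ are not both zero. For the standard arc,
$$R_m(\iota\omega)=\bar c\,dx-mx\alpha.$$
By Proposition 4 with $\theta=\nabla$, this equals $\operatorname{dlog}g$ for some $g\in\bar\kappa(x)^\times$.

Comparing coefficients of $dx$ gives $\bar c=g^{-1}\partial g/\partial x$. The right side vanishes at $x=\infty$, so $\bar c=0$ and $g\in\bar\kappa$. Then $mx\alpha=-\operatorname{dlog}g$ is independent of $x$, so $\alpha=0$. This is a contradiction.

With Proposition 3, the theorem is proved. ∎

## 7. Two complements

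### All perfect residue fields

In characteristic $p$, the field $\kappa$ is perfect exactly when $\operatorname{trdeg}_kL=1$. In characteristic zero, the precise statement [RS, Theorem 5.2] also assumes transcendence degree one, but this assumption can be removed.

Let $\operatorname{char}k=0$. Define $\operatorname{fil}_rG(L)$ by the local symbol at $y\in C_0$ for the standard arc, with $C_0$ as in Proposition 4. Lemma 1(1) and (3) give $M_r\subset\operatorname{fil}_r$.

For the converse, write the maximal connected affine subgroup of $G$ as $T\times N$, with $T$ a torus and $N$ a vector group. The group $G$ embeds in $G/N\times G/T$, and $G/N$ is $\mathbf A^1$-invariant. By (F1)–(F3), we may replace $G$ by $G/T$. Then $G/N$ is proper by Chevalley's theorem. As $N$-torsors over $\mathcal O_L$ are trivial,
$$G(L)=G(\mathcal O_L)+N(L).$$
Every section of $G$ on a smooth scheme has some modulus [KSY2, Corollary 3.2.5], so $G(\mathcal O_L)\subset M_r$.

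This leaves $G=\mathbf G_a$, whose symbol is $\operatorname{Res}(b\operatorname{dlog}u)$. If $b$ has pole order $m\ge r$, its symbol against $1-s^m$ is nonzero by (7). If $m<r$, the last argument of Proposition 3, with the factor $\operatorname{dlog}w$ omitted, gives $b\in M_r$. Thus (a) holds for every $L$ with perfect residue field.

### Levels

In [RS], the conductors on $G$, $H^1$ and $\mathrm{Conn}^1_{\rm int}$ are also shown to have level $1$, and that on $\mathrm{Conn}^1$ to have level $2$. Beyond the formal properties of $\widetilde{\mathcal F}$ for a reciprocity sheaf, this is the following assertion, their axiom (c4).

**Corollary.** *Let $\mathcal F$ be one of these four presheaves, let $X$ be smooth, and let $a\in\mathcal F(\mathbf A^1_X)$. Suppose that $a|_{\mathbf A^1_\eta}$ has conductor at most $1$ at infinity for every closed point $\eta\in X$. For $\mathrm{Conn}^1$, suppose this also for generic points of curves in $X$. Then $a$ comes from $\mathcal F(X)$.*

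*Proof.* Let $T$ be the coordinate on $\mathbf A^1$. Subtract the pullback of $a|_{T=0}$. We must then show $a=0$. For these presheaves, restriction to a dense open set is injective. So we may take $X=\operatorname{Spec}A$ and shrink it at will.

For $G$, apply (a) and (3) to $f=(T-\alpha)/T$ on each geometric closed fibre. This gives $a(\alpha)=a(0)=0$.

For $H^1$, the part of $a$ of order prime to the characteristic vanishes by homotopy invariance. If $a\ne0$, replace it by a multiple of order $p$. Then $a=\delta_1(b)$ with $b\in TA[T]$. Raising monomials to suitable $p$-th powers, we may assume
$$b=\sum_{p\nmid m}\beta_mT^{mp^N}$$
for a single $N$. On a closed fibre, $b$ is equivalent modulo $F-1$ to $\sum\beta_m(\eta)^{1/p^N}T^m$. By (c), its character is unramified at infinity, which forces all $\beta_m(\eta)=0$. Hence $b=0$, a contradiction.

For connections, shrink $X$ so that the line bundle is trivial. Write $a=\nabla(\alpha+\beta\,dT)$ with $\alpha\in T\,\Omega^1_A[T]$ and $\beta\in A[T]$. By (d), this form is logarithmic at infinity on each fibre considered, so its restriction to that fibre is zero. Closed points give $\beta=0$. If $a$ is integrable, then $\partial\alpha/\partial T=0$, so $\alpha=0$. In general, the coefficients of $\alpha$ vanish on every curve in $X$, so again $\alpha=0$. ∎
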